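# The endpoint Moser–Trudinger–Adams inequality for orthonormal functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the density $\rho$ of $N$ orthonormal functions in $H^1(\mathbb R^2)$ satisfies $\int(e^{4\pi\rho}-1)\le CN$. Earlier bounds lost either an $\varepsilon$ in the exponent or a factor $\rho$. The inequality holds, with Adams' critical exponent, in every dimension, on domains and closed manifolds, and for fractal measures. On planar domains we find the large-$N$ asymptotics of the best constant up to one universal number, and we show that this number is strictly larger than its semiclassical value. For holomorphic functions we find the exact best constant for every $N$.

## 1. Introduction

### Known results

Moser [Mo] proved that $\int_\Omega e^{4\pi|u|^2}\le C|\Omega|$ for $u\in H^1_0(\Omega)$ with $\|\nabla u\|_2\le1$, where $\Omega\subset\mathbb R^2$. There are versions on the plane [Ruf], in higher order [Ad], on manifolds [Fo] and for traces [Ci, FM].

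For a family $(u_j)$, write $\rho=\sum_j|u_j|^2$. In dimension $d\ge3$, Lieb [Li] proved $\int\rho^{d/(d-2)}\le CN$ for $N$ functions with orthonormal gradients. This is equivalent to the Cwikel–Lieb–Rozenblum bound [Fr]. It says that filling a ball in momentum space is optimal up to a constant factor.

In the plane, filling $\{|\xi|<k\}$ with $H^1$-normalized plane waves gives $4\pi\rho=\log(1+k^2)$ and uses $k^2/4\pi$ functions per unit area. The exact counterpart of Lieb's inequality is therefore
$$\int_{\mathbb R^2}(e^{4\pi\rho}-1)\,dx\le CN. \tag{1}$$

The best previous results are as follows.

* Arora, Nam and Nguyen [ANN], sharpening consequences of [So, FL], proved $\int_\Omega e^{4\pi(1-\varepsilon)\rho}\le C\varepsilon^{-4}|\Omega|N$ for families in $H^1_0(\Omega)$ with orthonormal gradients. They also obtained non-endpoint results in every dimension.
* Nguyen and Tran [NT] proved $\int_{\mathbb R^2}\rho^{-1}(e^{4\pi\rho}-1-4\pi\rho)\le C(N-1+\int\rho)$ for $H^1$-orthonormal families.
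* Bez, Rogers and Toyoshima [BRT] treated fractal measures below the critical smoothness $d/2$.
* For a single holomorphic function, Frank and Ivanisvili [FI] found the best constant in the Chang–Marshall inequality [CM], proving a conjecture of Andreev and Matheson [AM].

Both [ANN] and [NT] use Rumin's method [Rum]. To my knowledge, a uniform bound on the left side of (1) was not known even for $N=2$.

### New results

Put
$$b_d=(2\pi)^d/|S^{d-1}|,\qquad \beta_d=d\,b_d .$$
Thus $\beta_d$ is Adams' constant; for example $\beta_2=4\pi$ and $\beta_4=32\pi^2$.

Call a measurable weight $\omega$ on $\mathbb R^d$ *admissible* if $\omega\asymp1+|\xi|^d$ and $\int_{|\xi|>1}(\omega^{-1}-|\xi|^{-d})_+\,d\xi<\infty$. Examples are $1+|\xi|^d$ and $(1+|\xi|^2)^{d/2}$. We equip $H^{d/2}(\mathbb R^d)$ with the norm $\|u\|_\omega^2=(2\pi)^{-d}\int\omega|\hat u|^2$, where $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$.

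A countable family in a Hilbert space is *suborthonormal* if $\|\sum c_ju_j\|^2\le\sum|c_j|^2$ for all finite sums. Equivalently, $\sum|u_j\rangle\langle u_j|\le1$. This covers orthonormal families and fermionic density matrices.

**Theorem A.** *Let $d\ge1$, let $0<\alpha\le d$, and let $\omega$ be admissible. Let $\sigma$ be a Borel measure on $\mathbb R^d$ with*
$$\sigma(B(x,r))\le r^\alpha\qquad(x\in\mathbb R^d,\ 0<r\le1). \tag{2}$$
*Then every suborthonormal family in $H^{d/2}(\mathbb R^d)$ satisfies*
$$\int\big(e^{\alpha b_d\rho}-1\big)\,d\sigma\le C(d,\alpha,\omega)\sum_j\|u_j\|_\omega^2 .$$
*In particular, $\int_{\mathbb R^d}(e^{\beta_d\rho}-1)\,dx\le CN$ for $N$ orthonormal functions, and (1) holds.*

For singular $\sigma$, the restriction $H^{d/2}\to L^2(\sigma)$ is defined by continuity from Schwartz functions. Its boundedness is part of the proof.

**Corollary 1.**

*(a) Let $\Omega\subset\mathbb R^d$ have finite measure. Suppose $u_1,\dots,u_N\in H^{d/2}(\mathbb R^d)$ vanish outside $\Omega$ and the functions $(-\Delta)^{d/4}u_j$ are orthonormal in $L^2$. Then $\int_\Omega e^{\beta_d\rho}\le C_d|\Omega|N$.*

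*(b) Let $(M,g)$ be a closed $d$-dimensional Riemannian manifold. Let $P\ge0$ be a self-adjoint classical pseudodifferential operator with principal symbol $|\xi|_g^d$. If $u_1,\dots,u_N\perp\ker P$ and $\langle u_i,Pu_j\rangle=\delta_{ij}$, then $\int_Me^{\beta_d\rho}\le C(M,g,P)N$.*

These bounds are optimal. In §4 we construct, for every $N$, families with $\beta_d\rho\ge\log N-C$ on a fixed cube. So the factor $N$ cannot be reduced, even on a fixed domain. Also, $e^{\beta_ds}$ cannot be replaced by an increasing function that is not $O(e^{\beta_ds})$.

Next let $\Omega\subset\mathbb R^2$ be a smooth bounded domain, and put
$$S_N(\Omega)=\sup\Big\{\int_\Omega e^{4\pi\rho}:\ u_1,\dots,u_N\in H^1_0(\Omega),\ \langle\nabla u_i,\nabla u_j\rangle=\delta_{ij}\Big\}.$$
The harmonic radius $r_\Omega$ is defined through the Green function, by $G_\Omega(x,y)=\frac1{2\pi}\log\frac{r_\Omega(x)}{|x-y|}+o(1)$ as $y\to x$. Let $\gamma_E$ be Euler's constant.

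**Theorem B.** *There is a universal constant $\mathsf K<\infty$ such that, for every smooth bounded planar domain,*
$$\lim_{N\to\infty}\frac{S_N(\Omega)}N=\mathsf K\,\max_\Omega r_\Omega^2 .$$
*For asymptotically optimal families, the normalized measures $e^{4\pi\rho}dx$ concentrate on the set where $r_\Omega$ is maximal. Moreover,*
$$\mathsf K>\pi e^{2\gamma_E}.$$

There are two natural candidates for $\mathsf K$. Independent Carleson–Chang bubbles [CC, Fl] give $\pi e$. The Fermi sea of plane waves gives the larger value $\pi e^{2\gamma_E}$; see (13). By Theorem B neither is optimal. The proof shows that a modulation on a triangular lattice beats the Fermi sea. The exact value of $\mathsf K$ remains open.

For holomorphic functions, by contrast, the Fermi sea is optimal for every $N$.

**Theorem C.** *Let $f_1,\dots,f_N$ be holomorphic in the unit disc $\mathbb D$ and vanish to order at least $m\ge1$ at $0$. Suppose $\frac1\pi\int_{\mathbb D}\overline{f_i'}f_j'=\delta_{ij}$. Then*
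$$\int_0^{2\pi}\exp\Big(\sum_{j=1}^N|f_j(e^{i\theta})|^2\Big)\frac{d\theta}{2\pi}\le\exp\Big(\sum_{k=m}^{m+N-1}\frac1k\Big).$$
*Equality holds for the functions $z^k/\sqrt k$, $m\le k<m+N$.*

The case $N=1$ is the inequality of [FI]. Their proof uses the isoperimetric inequality; ours is spectral.

### Method

We prove Theorem A in dual form, as a bound on an integral operator with logarithmic kernel. The quantity to be bounded is convex in the kernel. Up to a harmless error, the kernel is an average of dyadic kernels, so it suffices to treat these. Averaging over dyadic grids is a familiar device; see [Pe]. In the dyadic model we cut off frequencies at a scale that depends on the point, as in Cwikel's method. We then correct the cutoff near concentrations of mass. This correction is what reaches the endpoint.

## 2. Two operator lemmas

For a kernel $G$ and a measure $\mu$, let $G_\mu$ be the corresponding integral operator on $L^2(\mu)$. For a compact operator $K\ge0$ with eigenvalues $\nu_1\ge\nu_2\ge\cdots$, put
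$$\Sigma_N(K)=\sum_{k\le N}\nu_k=\max_P\operatorname{Tr}PK,\qquad \Lambda(K)=\sum_k(\nu_k-1)_+=\max_\gamma\operatorname{Tr}\gamma(K-1).$$
Here $P$ runs over orthogonal projections of rank at most $N$ (Ky Fan's principle), and $\gamma$ over finite-rank operators with $0\le\gamma\le1$.

Thus $\Lambda$ is monotone and convex, and $\Lambda(K+K')\le\Lambda(K)+\operatorname{Tr}K'$ for $K'\ge0$. Each of $\Sigma_N$ and $\Lambda$ takes the same value at $BB^*$ as at $B^*B$.

We also use the Gibbs principle. On a finite measure space, for $f$ bounded below,
$$\log\int e^f=\sup_V\Big(\int Vf-\int V\log V\Big),$$
where $V$ runs over bounded probability densities.

**Lemma 2.** *Let $B:\mathcal H\to L^2(\mu)$ be compact, let $K=BB^*$, and let $F:L^2(\mu)\to\mathcal H$ be bounded. Then*
$$\Lambda(K)\le\|F\|_{\rm HS}^2+\|K-BF\|_{\rm HS}^2 .$$

*Proof.* If $K\psi=\nu\psi$ and $\|\psi\|=1$, then $\|B^*\psi\|=\sqrt\nu$. Hence
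$$\nu=\langle B^*\psi,F\psi\rangle+\langle\psi,(K-BF)\psi\rangle\le\sqrt{\nu+1}\,\big(\|F\psi\|^2+\|(K-BF)\psi\|^2\big)^{1/2}.$$
Use $(\nu-1)_+\le\nu^2/(\nu+1)$ and sum over an eigenbasis. ∎

**Lemma 3.** *Let $E$ be a compact subset of the plane or of the circle. Let $h$ be a Hermitian kernel that is smooth near $E\times E$, and let $\varepsilon>0$. There is an $n_0$ with the following property. If $\mu$ is a probability measure on $E$, and $K_1,K_2\ge0$ are compact operators on $L^2(\mu)$ with $K_1-K_2=h_\mu$, then for all $N$,*
$$\Sigma_N(K_1)\le\Sigma_{N+n_0}(K_2)+\int h(x,x)\,d\mu+\varepsilon .$$

*Proof.* Extend $h$ smoothly and periodically. Its Fourier series $h=\sum c_{ab}e_a(x)\overline{e_b(y)}$ has $|e_a|=1$ and $\sum|c_{ab}|<\infty$. Choose a finite set $I$, of size $n_0$, with $\sum_{(a,b)\notin I^2}|c_{ab}|\le\varepsilon$.

Let $P$ project onto the span of the first $N$ eigenvectors of $K_1$ and the $e_a$ with $a\in I$. Then
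$$\Sigma_N(K_1)\le\operatorname{Tr}PK_1=\operatorname{Tr}PK_2+\operatorname{Tr}h_\mu-\operatorname{Tr}(1-P)h_\mu .$$
The last term has modulus at most $\varepsilon$. ∎

## 3. The dyadic estimate

Let $\mathcal D_1,\mathcal D_2,\dots$ be successive generations of a dyadic grid in $\mathbb R^d$, and let $\mathcal D$ be their union. Let $Q_k(x)\in\mathcal D_k$ be the cube containing $x$. Assume that, for some $w,A>0$,
$$\sigma(Q)\le Ae^{-wk}\qquad(Q\in\mathcal D_k). \tag{3}$$
Define
$$G^{\mathcal D}(x,y)=w\sum_{k\ge1}\mathbf 1_{Q_k(x)}(y).$$
In this section, constants $C$ depend only on $w$ and $A$.

**Proposition 4.** *Let $W\ge0$ be bounded with bounded support, and let $\mu=W\sigma$. Then*
$$\Lambda(G^{\mathcal D}_\mu)\le\int W(\log_+W+C)\,d\sigma .$$

Write $|\mu|$ for the total mass, and put $m(Q)=\min\{1,\mu(Q)\}$.

### Step 1: counting cubes

Let $Q\in\mathcal D_t$ and $1\le\ell\le t$. Let $P\in\mathcal D_{t-\ell+1}$ be the cube containing $Q$, and set
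$$a_\ell(Q)=\min\{\mu(P\setminus R):\ R\in\mathcal D_{t+\ell},\ R\subset Q\}.$$
Let $\ell(Q)$ be the least $\ell\le t$ with $a_\ell(Q)>\ell^{-2}$. If there is none, let $\ell(Q)=t+1$. A large value of $\ell(Q)$ means that, near $Q$, the measure looks like a point mass over many scales.

We claim that, for $0<\delta\le1$ and $\ell\ge1$,
$$\#\{Q\in\mathcal D:\ \mu(Q)>\delta,\ \ell(Q)=\ell\}\le9\ell^3|\mu|/\delta. \tag{4}$$

The cubes of generation $\ell-1$ are disjoint, so they contribute at most $|\mu|/\delta$. Every other cube counted in (4) has generation $t\ge\ell$ and satisfies $a_\ell(Q)>\ell^{-2}$.

Assign to each cube $Q$ a half-open interval $I_Q$ of length $\mu(Q)$. Do this so that the intervals of generation one partition $[0,|\mu|)$, and the intervals of the children of $Q$ partition $I_Q$. Put $\eta=\delta/(2\ell^2)$ and $Z=\eta\mathbb Z\cap[0,|\mu|)$.

Let $Q\in\mathcal D_t$ be one of the remaining cubes, with $P$ as above. Since $|I_Q|>\eta$, there is a cube $R\subset Q$ of generation $t+\ell$ such that $I_R$ meets $Z$. The set $I_P\setminus I_R$ consists of at most two intervals, of total length greater than $\ell^{-2}\ge2\eta$. So it also meets $Z$. Hence there are neighbouring points $z,z'$ of $Z$ with $z\in I_R$ and $z'\in I_P\setminus I_R$.

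The triple $(z,z',t)$ determines $Q$. There are at most $2|\mu|/\eta$ ordered pairs of neighbours. The last generation in which $z$ and $z'$ share an interval lies in $[t-\ell+1,t+\ell-1]$, so each pair allows fewer than $2\ell$ values of $t$. This gives at most $8\ell^3|\mu|/\delta$ cubes and proves (4).

Multiply (4) by $2\delta e^{-w\ell/4}$, integrate over $0<\delta<1$, and sum over $\ell$. The result is
$$\sum_{Q\in\mathcal D}m(Q)^2e^{-w\ell(Q)/4}\le C|\mu|. \tag{5}$$

### Step 2: two test vectors

Let $(e_Q)$ be the standard basis of $\ell^2(\mathcal D)$. Define $B:\ell^2(\mathcal D)\to L^2(\mu)$ by $Be_Q=\sqrt w\,\mathbf 1_Q$. Its restriction to generation $k$ has finite rank and, by (3), norm $O(e^{-wk/2})$. So $B$ is compact, and $BB^*=G_\mu^{\mathcal D}$.

Fix $x$, write $Q_j=Q_j(x)$, and put
$$\mathcal E_x(f)=\|f\|^2+\|G^{\mathcal D}(x,\cdot)-Bf\|^2_{L^2(\mu)} .$$
Define $s=s(x)\ge0$ by
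$$e^{ws}=\max\Big\{1,\ \max_{t\ge1}e^{wt}m(Q_t)^4\Big\}.$$
Since $e^{wt}m(Q_t)^4\le(A\|W\|_\infty)^4e^{-3wt}$, only a bounded range of $t$ matters.

Let $X_+=\{s>0\}$. For $x\in X_+$, let $t$ be the least maximizer and put $Q=Q_t$. Note that $s\le t$.

For $j>s$ we have $m(Q_j)\le e^{-w(j-s)/4}<1$, and so $\mu(Q_j)\le e^{-w(j-s)/4}$. Therefore
$$\Big\|w\sum_{j>k}\mathbf 1_{Q_j}\Big\|_{L^2(\mu)}\le C\qquad\text{for every integer }k\ge s. \tag{6}$$

*First vector.* Put $f^{(k)}=\sqrt w\sum_{j\le k}e_{Q_j}$. By (6), $\mathcal E_x(f^{(\lceil s\rceil)})\le ws+C$. This is at most $C$ outside $X_+$. On $X_+$ it reads
$$\mathcal E_x(f^{(\lceil s\rceil)})\le wt+4\log m(Q)+C. \tag{7}$$

*Second vector.* Let $x\in X_+$ and $\ell=\ell(Q)-1$. If $\ell=0$, take $f=f^{(t)}$. Otherwise there is a cube $R\subset Q$ of generation $t+\ell$ with $\mu(Q_{t-\ell+1}\setminus R)\le\ell^{-2}$. Let $R_j\in\mathcal D_j$ be the cube containing $R$, and take
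$$f=f^{(t)}-\frac{\sqrt w}2\sum_{t-\ell<j\le t}e_{Q_j}+\frac{\sqrt w}2\sum_{t<j\le t+\ell}e_{R_j}.$$
Then $\|f\|^2=w(t-\ell/2)$, and
$$G^{\mathcal D}(x,\cdot)-Bf=w\sum_{j>t}\mathbf 1_{Q_j}+\frac w2\Big[\sum_{t-\ell<j\le t}\mathbf 1_{Q_j}-\sum_{t<j\le t+\ell}\mathbf 1_{R_j}\Big].$$
The bracket takes values in $[0,\ell]$. It vanishes on $R$ and outside $Q_{t-\ell+1}$. So its norm in $L^2(\mu)$ is at most $1$, however large $\mu(R)$ may be. In both cases, (6) gives
$$\mathcal E_x(f)\le wt-w\ell(Q)/2+C. \tag{8}$$

### Step 3: conclusion

On $X_+$, let $f_x$ be the better of the two vectors. Elsewhere, let it be the first. Put $\phi(x)=\mathcal E_x(f_x)$.

Averaging (7) and (8) gives $e^{\phi}\le Ce^{wt}m(Q)^2e^{-w\ell(Q)/4}$ on $X_+$. The points that select a given $Q\in\mathcal D_t$ lie in $Q$, so they have $\sigma$-measure at most $Ae^{-wt}$. By (5),
$$\int_{X_+}e^\phi\,d\sigma\le C|\mu| .$$

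Apply Lemma 2 with $F\psi=\int f_x\psi(x)\,d\mu(x)$. It gives
$$\Lambda(G_\mu^{\mathcal D})\le\int\phi\,W\,d\sigma .$$
On $X_+$ use Young's inequality $\phi W\le W\log_+W+e^\phi$. Elsewhere use $\phi\le C$. This proves Proposition 4. ∎

## 4. Proof of Theorem A and Corollary 1

### Averaging over grids

Let $\kappa(z)=\prod_i(1-|z_i|)_+$, and let $\bar\kappa$ be its average over the orthogonal group. Put
$$L(z)=\int_0^1\bar\kappa(z/r)\,\frac{dr}r .$$
We also write $L$ for the kernel $L(x-y)$.

Choose $\theta\in[0,1)$, $O\in O(d)$ and $y\in[0,1)^d$ independently and uniformly. Let
$$\mathcal D_k=\{2^\theta O(y+2^{-k}(n+[0,1)^d)):n\in\mathbb Z^d\},\qquad w=\alpha\log2 .$$
Condition (2) implies (3) with $A=A(d)$.

Given $\theta$, two points $x,x'$ lie in the same cube of $\mathcal D_k$ with probability $\bar\kappa(2^{k-\theta}(x-x'))$. Summing over $k$ and substituting $r=2^{\theta-k}$, we obtain
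$$\mathbb E\,G^{\mathcal D}(x,x')=\alpha L(x-x').$$
In particular $\sup_x\int L(x-x')\,d\sigma(x')\le C$. So $L_\sigma$ is bounded, by Schur's test.

For $\mu=W\sigma$ as in Proposition 4, the operator $L_\mu$ is Hilbert–Schmidt. Since $\Lambda$ is a supremum of affine functionals, Proposition 4 gives
$$\Lambda(\alpha L_\mu)\le\int W(\log_+W+C)\,d\sigma. \tag{9}$$

**Proposition 5.** *Assume (2). Let $B:\mathcal H\to L^2(\sigma)$ be bounded. Let $H$ be a bounded, continuous, positive semidefinite kernel on $\operatorname{supp}\sigma$. Suppose that*
$$\|B^*\psi\|^2\le\iint\big(L(x-y)+H(x,y)\big)\overline{\psi(x)}\psi(y)\,d\sigma(x)\,d\sigma(y)$$
*for all $\psi\in L^2(\sigma)$ with bounded support. If $(h_j)$ is suborthonormal in $\mathcal H$ and $\varrho=\sum|Bh_j|^2$, then*
$$\int(e^{\alpha\varrho}-1)\,d\sigma\le C\sum_j\|h_j\|^2 .$$
*The constant depends only on $d$, $\alpha$, $\|B\|$ and $\sup|H|$.*

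*Proof.* By monotone convergence we may assume the family is finite. Put $\gamma=\sum|h_j\rangle\langle h_j|$.

Let $\mu=W\sigma$ be as in Proposition 4, and let $B_W$ be $B$ regarded as a map into $L^2(\mu)$. The hypothesis gives $B_WB_W^*\le L_\mu+H_\mu$. Also $\operatorname{Tr}H_\mu\le|\mu|\sup|H|$. By (9),
$$\alpha\int W\varrho\,d\sigma-\operatorname{Tr}\gamma\le\Lambda(\alpha B_W^*B_W)\le\int W(\log_+W+C_0)\,d\sigma .$$

Let $Y=\{\alpha\varrho>C_0+1\}$, and take
$$W=\min\{n,e^{\alpha\varrho-C_0-1}\}\,\mathbf 1_{Y\cap B(0,n)}.$$
Then $\int W\,d\sigma\le\operatorname{Tr}\gamma$. Letting $n\to\infty$ gives $\int_Ye^{\alpha\varrho}d\sigma\le e^{C_0+1}\operatorname{Tr}\gamma$.

Outside $Y$ we have $e^{\alpha\varrho}-1\le C\varrho$, and $\int\varrho\,d\sigma\le\|B\|^2\operatorname{Tr}\gamma$. ∎

### Proof of Theorem A

The function $\hat\kappa(\eta)=\prod_i\big(\frac{\sin(\eta_i/2)}{\eta_i/2}\big)^2$ is nonnegative and has integral $(2\pi)^d$. Its integral over $\{|\eta|>R\}$ is $O(1/R)$. In polar coordinates,
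$$\hat L(\xi)=\frac1{|S^{d-1}|\,|\xi|^d}\int_{|\eta|<|\xi|}\hat\kappa(\eta)\,d\eta .$$
Hence $\hat L\asymp(1+|\xi|)^{-d}$, and $\hat L=b_d|\xi|^{-d}+O(|\xi|^{-d-1})$ at infinity. By admissibility,
$$b_d/\omega\le C\hat L\qquad\text{and}\qquad q:=(b_d/\omega-\hat L)_+\in L^1(\mathbb R^d).$$

For Schwartz $u$, let $Bu$ be the restriction of $\sqrt{b_d}\,u$ to $\operatorname{supp}\sigma$. For $\psi\in L^2(\sigma)$ with bounded support, Cauchy–Schwarz gives
$$|\langle\psi,Bu\rangle|^2\le\|u\|_\omega^2\,(2\pi)^{-d}\int\frac{b_d}\omega\,|\widehat{\psi\sigma}|^2\,d\xi .$$
Moreover $(2\pi)^{-d}\int\hat L\,|\widehat{\psi\sigma}|^2=\langle\psi,L_\sigma\psi\rangle$. To see this, apply Fourier inversion to each $\bar\kappa(\cdot/r)$ and integrate in $r$.

The bound $b_d/\omega\le C\hat L$ now shows that $B$ extends to a bounded operator on $H^{d/2}$. The bound $b_d/\omega\le\hat L+q$ gives the hypothesis of Proposition 5, with $H(x,y)=\check q(x-y)$. Since $\varrho=b_d\rho$, the theorem follows. ∎

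### Proof of Corollary 1

(a) By dilation we may assume $|\Omega|=1$. If $u$ vanishes outside $\Omega$, then $|\hat u|\le\|u\|_2$. Hence
$$(2\pi)^{-d}\int_{|\xi|<1}|\hat u|^2\le\tfrac12\|u\|_2^2 .$$
So $\|u\|_\omega\le\|(-\Delta)^{d/4}u\|_2$ for the admissible weight $\omega=\max\{1,|\xi|^d\}-\frac12$. The family is therefore suborthonormal for this weight, and Theorem A applies.

(b) By Nash's theorem, embed $M$ isometrically in some $\mathbb R^n$. Rescaling $g$ and $P$ together leaves the form $\langle u,Pu\rangle$ unchanged, so we may assume that the image has diameter less than $1$. A small multiple $\sigma$ of the volume measure satisfies (2) with $\alpha=d$.

Let $L$ be the kernel constructed above in $\mathbb R^n$. For $|z|\le1$, the function $\bar\kappa(z)$ is a polynomial in $|z|$ with constant term $1$. Therefore $L(z)=-\log|z|+p(|z|)$ for $|z|\le1$, where $p$ is a polynomial.

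In local coordinates, the squared chordal distance is $\sum h_{ij}(x,y)(x-y)_i(x-y)_j$, with $h$ smooth and $h(x,x)=g(x)$. On $\mathbb R^d\setminus\{0\}$, the Fourier transform of $-\log|z|$ is $b_d|\xi|^{-d}$, and that of $|z|^k$ is homogeneous of degree $-d-k$. So $L|_{M\times M}$ is the kernel of a classical pseudodifferential operator with principal symbol $b_d|\xi|_g^{-d}$.

Let $P^{-1}$ be the inverse of $P$ on $(\ker P)^\perp$, extended by zero. Then $b_dP^{-1}-L$ is symmetric and of order $-d-1$. Consequently
$$b_dP^{-1}\le L+C(1-\Delta_g)^{-(d+1)/2}.$$
The last operator has a continuous positive semidefinite kernel. Apply Proposition 5 to $Bu=\sqrt{b_d}\,u$. ∎

### Optimality

Take $\chi\in C_c^\infty((-\pi,\pi)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]^d$. Let $\omega=1+(1+|\xi|^2)^{d/2}$. The sharp Gårding inequality on the torus gives
$$\Big\|\chi\sum_{n\in\mathbb Z^d}c_ne^{in\cdot x}\Big\|_\omega^2\le\sum_n\lambda_n|c_n|^2,\qquad\lambda_n=(2\pi)^d\big(|n|^d+C(1+|n|)^{d-1}\big).$$
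Take the functions $\lambda_n^{-1/2}\chi e^{in\cdot x}$ for the $N$ lattice points nearest the origin. They are suborthonormal, and $\beta_d\rho=\log N+O(1)$ on $[-1,1]^d$.

Passing to an orthonormal basis of their span, for this or any smaller Hilbert norm, can only increase $\rho$. This proves the claims made after Corollary 1.

## 5. The best constant as $N\to\infty$

Let $E\subset\mathbb R^2$ be compact with nonempty interior. A *logarithmic kernel* on $E$ is a positive semidefinite kernel
$$G(x,y)=\log|x-y|^{-2}+h(x,y),$$
with $h$ smooth near $E\times E$. Write $G_V$ for $G_{V\,dx}$, and define
$$c_N(G,E)=\sup_V\Big\{\Sigma_N(G_V)-\int V\log V-\int V(x)h(x,x)\,dx\Big\},$$
where $V$ runs over bounded probability densities on $E$.

Suppose $G=4\pi G_\Omega$ and $E\subset\Omega$. The Ky Fan and Gibbs principles give
$$e^{c_N(G,E)}=\sup\int_Ee^{4\pi\rho}\,r_\Omega^{-2}\,dx, \tag{10}$$
where the supremum is over the families that define $S_N(\Omega)$. The same identity holds on a flat torus, for functions of mean zero.

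**Proposition 6.** *There is a constant $\mathsf K\in(0,\infty)$ such that $e^{c_N(G,E)}/N\to\mathsf K$ for every $E$ and every logarithmic kernel $G$ on $E$.*

*Proof.* Let $D=\{|x|\le\frac12\}$ and $G^0=\log|x-y|^{-2}$. In complex notation,
$$G^0=4\pi G_{\mathbb D}+2\operatorname{Re}\sum_{k\ge1}(x\bar y)^k/k ,$$
so $G^0$ is positive semidefinite on $D$. Put $c_N=c_N(G^0,D)$. By Lemma 3, (10) and Corollary 1(a), we have $e^{c_N}\le CN$.

Given $j$, choose disjoint discs $D_i=x_i+\delta D\subset D$ for $1\le i\le j$. Given $V$ on $D$, let $\tilde V$ be the average of its rescaled copies on the $D_i$. Then
$$\int\tilde V\log\tilde V=\int V\log V+\log\delta^{-2}-\log j .$$

The compression of $G^0_{\tilde V}$ to functions supported in $D_i$ is unitarily equivalent to $j^{-1}(G^0+\log\delta^{-2})_V$. In each block, use the span of the constant function and the first $N$ eigenvectors of $G^0_V$. This gives
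$$\Sigma_{j(N+1)}(G^0_{\tilde V})\ge\Sigma_N(G^0_V)+\log\delta^{-2}.$$
Hence $c_{j(N+1)}\ge c_N+\log j$. Since $c_N$ is nondecreasing, $\liminf_ne^{c_n}/n\ge e^{c_N}/(N+1)$ for every $N$. Therefore $e^{c_N}/N$ converges to
$$\mathsf K:=\sup_N\frac{e^{c_N}}{N+1}.$$

By scaling, the kernel $\log(\delta^2|x-y|^{-2})$ on any disc $x_0+\delta D$ has the same numbers $c_N$. A general $E$ contains one disc and is contained in another. So Lemma 3 gives, for every $\varepsilon>0$, an $n_0$ such that
$$c_{N-n_0}-\varepsilon\le c_N(G,E)\le c_{N+n_0}+\varepsilon\qquad(N>n_0).$$
The proposition follows. ∎

### Proof of Theorem B, except for the strict inequality

Let $r_*=\max r_\Omega$. Apply (10) to small discs around a maximum point of $r_\Omega$. This gives $\liminf S_N(\Omega)/N\ge\mathsf Kr_*^2$.

Let $\Omega_\delta$ be the $\delta$-neighbourhood of $\Omega$. Since $H^1_0(\Omega)\subset H^1_0(\Omega_\delta)$, we may apply (10) to $\Omega_\delta$ with $E=\overline\Omega$. For fixed $\delta$, uniformly over the families that define $S_N(\Omega)$,
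$$\int_\Omega e^{4\pi\rho}\,r_{\Omega_\delta}^{-2}\le(\mathsf K+o(1))N. \tag{11}$$
Since $\partial\Omega$ is smooth, $r_{\Omega_\delta}$ decreases on $\overline\Omega$ as $\delta\downarrow0$ to the continuous function $r_\Omega$, extended by zero on $\partial\Omega$. By Dini's theorem the convergence is uniform. Hence $\limsup S_N(\Omega)/N\le\mathsf Kr_*^2$.

Finally, take asymptotically optimal families, and let $\nu$ be a weak limit point of the normalized measures $e^{4\pi\rho}dx$. By (11) and monotone convergence, $\int r_*^2r_\Omega^{-2}\,d\nu\le1$. So $\nu$ is carried by $\{r_\Omega=r_*\}$. ∎

## 6. The Fermi sea is not optimal

We now prove $\mathsf K>\pi e^{2\gamma_E}$. The idea starts from a known fact: the second-order response of a planar Fermi gas is exactly semiclassical up to twice the Fermi momentum (see [FLLS]). The third order therefore decides. Triangular lattices also appear in the numerical study [FGL] of the Lieb–Thirring constant.

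Let $\Gamma^*$ be the triangular lattice whose shortest vectors have length $1$. Let $\Gamma=\{x:x\cdot\Gamma^*\subset2\pi\mathbb Z\}$ and $\mathbb T=\mathbb R^2/\Gamma$. Define $G$ and $r$ by
$$G(x)=\frac{4\pi}{|\mathbb T|}\sum_{\xi\in\Gamma^*\setminus0}\frac{e^{i\xi\cdot x}}{|\xi|^2},\qquad G(x)=\log\frac{r^2}{|x|^2}+o(1)\quad(x\to0).$$
In this section, families consist of functions on $\mathbb T$ with mean zero and orthonormal gradients.

### Step 1: periodic families

The kernel $G(x-y)$ is logarithmic on any closed parallelogram $E$ inside an open fundamental domain. Suppose that $\rho$ is $n^{-1}\Gamma$-periodic. The set $E$ contains a proportion $|E|/|\mathbb T|-o(1)$ of the $n^2$ period cells, and $|E|/|\mathbb T|$ can be taken arbitrarily close to $1$. So (10) and Proposition 6 give
$$\int_{\mathbb T}e^{4\pi\rho}\le(\mathsf K+o(1))\,r^2N\qquad(n,N\to\infty), \tag{12}$$
uniformly over such families.

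The plane waves with $0<|\xi|^2<R$ number $N\sim|\mathbb T|R/4\pi$. Their density satisfies
$$4\pi\rho=\frac{4\pi}{|\mathbb T|}\sum_{0<|\xi|^2<R}|\xi|^{-2}=\log\frac{r^2R}4+2\gamma_E+o(1). \tag{13}$$
Indeed, with the cutoff $e^{-|\xi|^2/R}$ the sum equals $(e^{\Delta/R}G)(0)=\log(r^2R/4)+\gamma_E+o(1)$. The difference between the two cutoffs is a Riemann sum that converges to $\int_0^\infty(\mathbf 1_{u<1}-e^{-u})\,du/u=\gamma_E$. So for these families $\int_{\mathbb T}e^{4\pi\rho}\sim\pi e^{2\gamma_E}r^2N$.

### Step 2: modulation

Let $U(x)=\sum e^{iq\cdot x}$, summed over the six unit vectors $q\in\Gamma^*$. The means of $U$, $U^2$ and $U^3$ are $0$, $6$ and $12$. For $|\varepsilon|\le\frac1{12}$, put $V=(1+\varepsilon U(nx))/|\mathbb T|$. Then
$$\int_{\mathbb T}V\log V=\operatorname{Ent}(\varepsilon)-\log|\mathbb T|,\qquad\operatorname{Ent}(\varepsilon)=3\varepsilon^2-2\varepsilon^3+O(\varepsilon^4), \tag{14}$$
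where $\operatorname{Ent}$ does not depend on $n$.

Write the form $4\pi\int V|u|^2$ in the basis of normalized plane waves, and put $p=\xi/n$ and $\tau=4\pi/(|\mathbb T|n^2)$. Its matrix is $\tau\bigoplus_kT_\varepsilon(k)$, where $k$ runs over $n^{-1}\Gamma^*/\Gamma^*$ and
$$T_\varepsilon(k)_{pp'}=\frac{\delta_{pp'}+\varepsilon\mathbf 1_{|p-p'|=1}}{|p|\,|p'|},\qquad p,p'\in(k+\Gamma^*)\setminus0 .$$
For $\lambda\in[3,4]$, put
$$Y_n(\varepsilon,\lambda)=\tau\sum_k\operatorname{Tr}(T_\varepsilon(k)-\lambda)_+ .$$

Consider the eigenfunctions with eigenvalue greater than $\tau\lambda$. Their number $N$ is at least $cn^2$, because $V\ge1/(2|\mathbb T|)$. Their span is invariant under translations by $n^{-1}\Gamma$, so their density is periodic. By the Gibbs principle and (12),
$$\begin{aligned}Y_n(\varepsilon,\lambda)=\int4\pi\rho V-\tau\lambda N&\le\operatorname{Ent}(\varepsilon)+\log\frac{\mathsf Kr^2N}{|\mathbb T|}-\tau\lambda N+o(1)\\&\le\operatorname{Ent}(\varepsilon)+\log\frac{\mathsf Kr^2n^2}{4\pi\lambda}-1+o(1).\end{aligned}$$
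In the last step we maximized over $N$. On the other hand, (13) with $R=n^2/\lambda$ gives
$$Y_n(0,\lambda)=\log\frac{e^{2\gamma_E}r^2n^2}{4\lambda}-1+o(1).$$
Both errors are uniform in $\lambda$.

Choose a probability density $\varphi\in C_c^\infty(3,4)$, and let $\Phi(a)=\int(a-\lambda)_+\varphi(\lambda)\,d\lambda$. Subtracting and integrating in $\lambda$, we obtain
$$\limsup_{n\to\infty}\ \tau\sum_k\big[\operatorname{Tr}\Phi(T_\varepsilon(k))-\operatorname{Tr}\Phi(T_0(k))\big]\le\operatorname{Ent}(\varepsilon)+\log\frac{\mathsf K}{\pi e^{2\gamma_E}}. \tag{15}$$

### Step 3: the limit $n\to\infty$

Choose the representatives $k$ in the Voronoi hexagon $\mathcal B$ of $\Gamma^*$, so that $|k|\le1/\sqrt3$. The term $k=0$ in (15) is nonnegative, and we drop it.

Compress each remaining matrix to the sites with $|p-k|\le3$. By min–max, this can only decrease the first trace. It leaves the second unchanged. Call the resulting difference of traces $D(k,\varepsilon)$.

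The function $D$ is smooth for $k\ne0$. We check that it extends smoothly to $k=0$. Let $0<|k|\le\frac14$, and let $T'$ be the compressed matrix with the site $p=k$ removed. Then $\|T'\|\le\frac{16}9\cdot\frac32<3$. By interlacing, only the top eigenvalue $|k|^{-2}+y$ of the compressed matrix exceeds $3$. Here $y\ge0$, and $D=y$ because $\Phi'=1$ on $[4,\infty)$.

With $b_p=|p|^{-1}\mathbf 1_{|p-k|=1}$, the eigenvalue equation reads
$$y=\varepsilon^2\big\langle b,\big(1+|k|^2(y-T')\big)^{-1}b\big\rangle .$$
For $y>-1$ the right side is smooth, including at $k=0$, and it is nonincreasing in $y$. So $y$ is smooth by the implicit function theorem.

Since $\tau=|\mathcal B|/(\pi n^2)$, the Riemann sums converge, and (15) gives
$$J(\varepsilon):=\frac1\pi\int_{\mathcal B}D(k,\varepsilon)\,dk\le\operatorname{Ent}(\varepsilon)+\log\frac{\mathsf K}{\pi e^{2\gamma_E}}. \tag{16}$$
The function $J$ is smooth, and we may expand it under the integral sign.

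### Step 4: Taylor coefficients

Square brackets denote divided differences. For a finite Hermitian matrix $S$, the coefficient of $\varepsilon^j$ in $\operatorname{Tr}\Phi(\operatorname{diag}(a_p)+\varepsilon S)$ is
$$\frac1j\sum_{p_1,\dots,p_j}\Phi'[a_{p_1},\dots,a_{p_j}]\,S_{p_1p_2}\cdots S_{p_jp_1}.$$
In our case $a_p=|p|^{-2}$. The sum runs over closed nearest-neighbour walks, and the product of matrix entries is $a_{p_1}\cdots a_{p_j}$. From each site there are $0$, $6$ and $12$ such walks for $j=1,2,3$.

A walk contributes only if one of its sites has $|p|<1/\sqrt3$. So the compression does not affect the orders $j\le3$. The integral over $k$ and the sum over $p_1$ then combine into an integral over $p_1\in\mathbb R^2$.

Put $t_i=|p_i|^2$, $\psi(t)=\Phi'(1/t)$ and $\chi(t)=t\psi(t)$. The function $\psi$ is nonincreasing. It equals $1$ on $[0,\frac14]$ and vanishes in a neighbourhood of $[\frac13,\infty)$. The explicit formula for divided differences gives
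$$a_{p_1}a_{p_2}\Phi'[a_{p_1},a_{p_2}]=-\psi[t_1,t_2],\qquad a_{p_1}a_{p_2}a_{p_3}\Phi'[a_{p_1},a_{p_2},a_{p_3}]=\chi[t_1,t_2,t_3].$$

The Hermite–Genocchi formula states that
$$f[t_1,\dots,t_j]=\int_{\Delta_j}f^{(j-1)}\Big(\sum\theta_it_i\Big)d\theta ,$$
where the simplex $\Delta_j=\{\theta_i\ge0,\ \sum\theta_i=1\}$ has total mass $1/(j-1)!$. The sites of our walks are at mutual distance $1$, so
$$\sum\theta_i|p_i|^2=\Big|\sum\theta_ip_i\Big|^2+\sum_{i<l}\theta_i\theta_l .$$
Finally, $\frac1\pi\int_{\mathbb R^2}f'(|p|^2+c)\,dp=-f(c)$ whenever $f$ vanishes near infinity. The Taylor coefficients of $J$ are therefore $J_0=J_1=0$ and
$$J_2=3\int_0^1\psi(\theta(1-\theta))\,d\theta=3,\qquad J_3=-4\int_{\Delta_3}\chi'(\theta_1\theta_2+\theta_2\theta_3+\theta_3\theta_1)\,d\theta .$$

We have $\chi'=\psi+t\psi'\le1$ everywhere. Also $\chi'$ vanishes near $\frac13$, which is the value of its argument at the barycentre. Hence $J_3>-2$. By (14) and (16),
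$$\log\frac{\mathsf K}{\pi e^{2\gamma_E}}\ge(J_3+2)\varepsilon^3+O(\varepsilon^4).$$
The right side is positive for small $\varepsilon>0$. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

Let $\mathcal H$ be the space of series $f=\sum_{k\ge m}a_kz^k$, with norm $\|f\|^2=\sum k|a_k|^2$. Let $V>0$ be a smooth function on the circle with mean $1$, and put $d\mu=V\,d\theta/2\pi$. Let $B:\mathcal H\to L^2(\mu)$ take boundary values. Then $K=BB^*$ has kernel $g(\theta-\theta')$, where
$$g(\theta)=\sum_{k\ge m}\frac{e^{ik\theta}}k .$$
Let $K_0$ be the operator for $V=1$. Its nonzero eigenvalues are $1/m,1/(m+1),\dots$. Put $s(\theta)=\int_0^\theta V$.

**Every eigenvalue of $K$ is at least the corresponding eigenvalue of $K_0$.** This step is a form of the eigenvalue bound of Gérard and Kappeler for the Benjamin–Ono Lax operator [GK]; compare also [HPS]. We give a direct proof.

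Write $s(\theta)-\theta=\varphi_++\varphi_-$, where $\varphi_+$ contains the nonnegative frequencies and $\varphi_-$ the negative ones. For $n\ge m$, consider the functions
$$f=e^{in\varphi_+}p,\qquad p\in\operatorname{span}\{z^m,\dots,z^n\}.$$
They form a subspace of $\mathcal H$ of dimension $n-m+1$. The function $v=e^{-ins}f=e^{-in\varphi_-}z^{-n}p$ has no positive frequencies. Hence
$$0\ge\int\bar v\,(-i\partial_\theta v)\,\frac{d\theta}{2\pi}=\|f\|^2-n\int|f|^2\,d\mu .$$
By min–max, $\nu_{n-m+1}(K)\ge1/n$. So the sequence $d_N=\Sigma_N(K)-\Sigma_N(K_0)$ is nondecreasing.

**The limit of $d_N$ is at most the entropy of $V$.** In the variable $s$, the operator $K$ acts on $L^2(ds/2\pi)$. It differs from $K_0$ by the kernel
$$h(s,s')=g(\theta(s)-\theta(s'))-g(s-s').$$
For $0<|\theta|<2\pi$, the function $g$ differs by a trigonometric polynomial from
$$-\log|2\sin(\theta/2)|+\tfrac i2(\pi\operatorname{sgn}\theta-\theta).$$
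The map $s\mapsto\theta(s)$ is an increasing diffeomorphism, so both singularities cancel in $h$. Thus $h$ is smooth, and $h(s,s)=\log V(\theta(s))$.

For fixed $n_0$ we have $\Sigma_{N+n_0}(K_0)-\Sigma_N(K_0)\to0$. Lemma 3 therefore gives $\lim_Nd_N\le\int V\log V\,\frac{d\theta}{2\pi}$.

**Conclusion.** By monotonicity, the same bound holds for each $d_N$. Ky Fan's principle gives
$$\int V\rho\,\frac{d\theta}{2\pi}\le\Sigma_N(K)\le\sum_{k=m}^{m+N-1}\frac1k+\int V\log V\,\frac{d\theta}{2\pi}.$$
If the $f_j$ are polynomials, take $V$ proportional to $e^\rho$. This is the asserted inequality. In general, orthonormalize the Taylor polynomials of the $f_j$ and apply Fatou's lemma along a subsequence that converges almost everywhere. For the monomials, $\rho$ is constant and equality holds. ∎

## References

[Ad] D. R. Adams, *A sharp inequality of J. Moser for higher order derivatives*, Ann. of Math. 128 (1988).

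[AM] V. Andreev, A. Matheson, *Extremal functions and the Chang–Marshall inequality*, Pacific J. Math. 162 (1994).

[ANN] R. Arora, P. T. Nam, P.-T. Nguyen, *Semiclassical Moser–Trudinger inequalities*, arXiv:2305.01456.

[BRT] N. Bez, K. M. Rogers, S. Toyoshima, *Orthonormal Sobolev estimates with fractal measures*, arXiv:2607.15826.

[CC] L. Carleson, S.-Y. A. Chang, *On the existence of an extremal function for an inequality of J. Moser*, Bull. Sci. Math. 110 (1986).

[CM] S.-Y. A. Chang, D. E. Marshall, *On a sharp inequality concerning the Dirichlet integral*, Amer. J. Math. 107 (1985).

[Ci] A. Cianchi, *Moser–Trudinger trace inequalities*, Adv. Math. 217 (2008).

[Fl] M. Flucher, *Extremal functions for the Trudinger–Moser inequality in 2 dimensions*, Comment. Math. Helv. 67 (1992).

[Fo] L. Fontana, *Sharp borderline Sobolev inequalities on compact Riemannian manifolds*, Comment. Math. Helv. 68 (1993).

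[FM] L. Fontana, C. Morpurgo, *Adams inequalities on measure spaces*, Adv. Math. 226 (2011).

[Fr] R. L. Frank, *Cwikel's theorem and the CLR inequality*, J. Spectr. Theory 4 (2014).

[FGL] R. L. Frank, D. Gontier, M. Lewin, *The periodic Lieb–Thirring inequality*, in Partial Differential Equations, Spectral Theory, and Mathematical Physics, EMS Press, 2021.

[FI] R. L. Frank, P. Ivanisvili, *The sharp constant in the Chang–Marshall inequality*, arXiv:2610.15378.

[FL] R. L. Frank, A. Laptev, *Bound on the number of negative eigenvalues of two-dimensional Schrödinger operators on domains*, St. Petersburg Math. J. 30 (2019).

[FLLS] R. L. Frank, M. Lewin, E. H. Lieb, R. Seiringer, *A positive density analogue of the Lieb–Thirring inequality*, Duke Math. J. 162 (2013).

[GK] P. Gérard, T. Kappeler, *On the integrability of the Benjamin–Ono equation on the torus*, Comm. Pure Appl. Math. 74 (2021).

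[HPS] J. Hersch, L. E. Payne, M. M. Schiffer, *Some inequalities for Stekloff eigenvalues*, Arch. Rational Mech. Anal. 57 (1974).

[Li] E. H. Lieb, *An $L^p$ bound for the Riesz and Bessel potentials of orthonormal functions*, J. Funct. Anal. 51 (1983).

[Mo] J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971).

[NT] P.-T. Nguyen, T.-D. Tran, *Semiclassical Moser–Trudinger type inequalities for orthonormal families in $\mathbb R^2$*, arXiv:2610.16922.

[Pe] S. Petermichl, *Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol*, C. R. Acad. Sci. Paris 330 (2000).

[Ruf] B. Ruf, *A sharp Trudinger–Moser type inequality for unbounded domains in $\mathbb R^2$*, J. Funct. Anal. 219 (2005).

[Rum] M. Rumin, *Spectral density and Sobolev inequalities for pure and mixed states*, Geom. Funct. Anal. 20 (2010).

[So] M. Solomyak, *Piecewise-polynomial approximation of functions from $H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the Schrödinger operator*, Israel J. Math. 86 (1994).
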